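\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Ao}{{\mathbb A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\hH}{\widehat H}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\no}{\noindent}
\renewcommand{\div}{\operatorname{div}}

\title[The lifetime of localization]{The lifetime of localization for the Schr\"odinger equation in a locally periodic medium}
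\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the semi-classical Schr\"odinger equation in a locally periodic medium of period $\e$, with a Bloch wave packet placed at a nondegenerate extremum of the energy in phase space. Allaire and Palombaro proved that a harmonic oscillator describes the packet on bounded time intervals. We determine how long the packet stays localized. If the coefficients are $C^k$, $k\ge2$, in the slow variable and merely bounded in the fast one, the description holds, with corrected energy levels, for $|t|\le T\e^{1-k}$ and every $T$. This is optimal in every dimension $N\ge2$: localization can be lost completely if $T$ is allowed to grow, however slowly. The time is exponentially long for analytic coefficients, and in dimension one. It is infinite when the energy is not approached elsewhere in phase space. The Bloch eigenvalue may have any multiplicity.

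\vskip.3truecm
\no{\bf Key words:} Homogenization, Bloch waves, localization, quasimodes, long times.
\vskip.2truecm
\no{\bf 2020 Mathematics Subject Classification:} 35B27, 35Q41, 81Q20.
\end{abstract}

\maketitle

\section{Introduction}

\no
This paper concerns the behaviour over long times of the solution of
\begin{equation}\label{start}
\left\{
\begin{array}{ll}
\displaystyle \frac i\e\frac{\partial u_\e}{\partial t}-\div\Big(A\Big(x,\frac x\e\Big)\nabla u_\e\Big)+\frac1{\e^2}c\Big(x,\frac x\e\Big)u_\e=0&\text{ in }\R^N\times\R,\\[3mm]
u_\e(0,x)=u^0_\e(x)&\text{ in }\R^N,
\end{array}\right.
\end{equation}
as the period $\e$ tends to zero. The matrix $A(x,y)$, which is symmetric and uniformly coercive, and the potential $c(x,y)$ are real, bounded and periodic in $y$. No smoothness in $y$ is assumed.

Let $\lambda_1(x,\theta)\le\lambda_2(x,\theta)\le\dots$ be the eigenvalues of the Bloch cell problem
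\begin{equation}\label{cell}
-(\div_y+2i\pi\theta)\big(A(x,y)(\nabla_y+2i\pi\theta)\psi\big)+c(x,y)\psi=\lambda_n(x,\theta)\psi\quad\text{in }\T^N.
\end{equation}
Each of them acts as a classical Hamiltonian, so a wave packet placed at a critical point $(x^n,\theta^n)$ of $\lambda_n$ should stay at rest. Allaire and Palombaro \cite[Theorem 3.2]{AP} made this precise. Suppose that $\lambda=\lambda_n(x^n,\theta^n)$ is simple, with eigenfunction $\psi_n$, and that the coefficients are $C^2$ in $x$ near $x^n$. Then the relation
\begin{equation}\label{ansatz}
u_\e(t,x)\approx\e^{-N/4}e^{i\frac{\lambda t}\e}e^{2i\pi\frac{\theta^n\cdot x}\e}\psi_n\Big(\frac x\e\Big)v\Big(t,\frac{x-x^n}{\sqrt\e}\Big),\qquad v(t)=e^{it\Ao^*}v^0,
\end{equation}
holds on bounded time intervals if it holds at $t=0$. The homogenized operator $\Ao^*$ is quadratic in position and momentum. When the Hessian of $\lambda_n$ is definite, $\Ao^*$ is a harmonic oscillator and $v$ is confined forever. It does not follow that $u_\e$ is. The energy $\lambda$ is in general attained at other points of phase space, even at other points above $x^n$, and the packet can leak to them. Our purpose is to find how long this takes.

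Several results go beyond bounded times. For a smooth periodic potential plus a slowly varying one, Carles and Sparber \cite{CS} follow moving packets with error $C\sqrt\e\,e^{Ct}$, and Watson, Lu and Weinstein \cite{WLW} obtain $C\e\,e^{Ct}$ by adding a corrector. Both reach times of order $\log(1/\e)$. For smooth locally periodic potentials, Meng \cite{M} allows multiple eigenvalues and constructs approximate eigenfunctions with residual $O(\e^{5/4})$. These control \eqref{start} for $t=o(\e^{-1/4})$; the possibility of improving the residual is raised in \cite[Remark 2.3]{CJMZ}. For $C^\infty$ modulations, expansions to every polynomial order are known in related settings \cite{GMS,PST,BCMQ}. Exponentially small errors have been obtained under analyticity assumptions, for example in one-dimensional problems of this type \cite{Ma,KM} and of Born--Oppenheimer type \cite{HT}. True localized eigenfunctions at the bottom of the spectrum are studied in \cite{APi}.

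Our main result (Theorem \ref{main}) is that, at a nondegenerate extremum, \eqref{ansatz} remains valid for $|t|\le T_\e$ once each eigenvalue of $\Ao^*$ is corrected by $o(1)$. Here
\[
T_\e=\begin{cases}
T\e^{1-k}&\text{for coefficients of class $C^k$ near $x^n$, with $k\ge2$ and $T$ arbitrary},\\
e^{\gamma/\e}&\text{for coefficients analytic near $x^n$, with some $\gamma>0$}.
\end{cases}
\]
In particular the hypotheses of \cite{AP}, with a definite Hessian, already give localization up to times $T/\e$. Theorem \ref{sharp} shows that for $N\ge2$ the constant $T$ cannot be replaced by any function tending to infinity. If $\theta^n$ is the only Bloch frequency with energy $\lambda$ at $x^n$, as always happens for $N=1$, then $C^2$ coefficients suffice for the exponential time. If moreover $\lambda$ is not approached away from $x^n$, then $T_\e=\infty$. The eigenvalue $\lambda$ need not be simple in any of these statements.

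An expansion in powers of $\sqrt\e$ spends one derivative per order. With $C^k$ coefficients it leaves a residual $o(\e^{k/2})$, whereas we need $o(\e^k)$. We proceed differently. As in \cite{GMS}, we treat the slow and fast variables as independent and use a Schur complement. As in the theory of multiple wells \cite{HS}, we compare with a reference operator that has only one well. We build this operator in the Hermite basis, whose levels up to order $1/\e$ fill a fixed ball of phase space. In this basis, polynomial approximation of the coefficients becomes approximation by band matrices, and this forces the eigenvectors to decay. The link between band approximation and off-diagonal decay is known in matrix analysis \cite{GK}. The example of Theorem \ref{sharp} rests on a Rabi oscillation between two Bloch frequencies.

\section{Preliminaries}

\no
This section contains the hypotheses, the definition of $\Ao^*$ and three lemmas. As in \cite{AP}, we take $A$ and $c$ in $C_b(\R^N;L^\infty(\T^N))$, with representatives continuous in $x$ for almost every $y$. Regularity of the coefficients always means regularity of $x\mapsto(A,c)(x,\cdot)$, with values in $L^\infty(\T^N)$, in some neighbourhood of $x^n$. The solution of \eqref{start} is $u_\e(t)=e^{itH_\e/\e}u_\e^0$, where
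\[
H_\e=-\e^2\div\big(A(x,x/\e)\nabla\big)+c(x,x/\e)
\]
is self-adjoint with form domain $H^1(\R^N)$. Let $\lambda=\lambda_n=\dots=\lambda_{n+m-1}$ be an eigenvalue of \eqref{cell} at $(x^n,\theta^n)$, of multiplicity $m\ge1$. We take $x^n=0$; in general one replaces $x$ by $x-x^n$ in the slow variables.

\medskip
\no{\bf Hypothesis H1.} For $n\le l<n+m$, $\ \lambda_l(x,\theta)-\lambda=o(|x|+|\theta-\theta^n|)$.

\smallskip
\no{\bf Hypothesis H2.} The coefficients are of class $C^2$.

\smallskip
\no{\bf Hypothesis H3.} For some $c_1>0$, for $n\le l<n+m$ and for $(x,\theta)$ near $(0,\theta^n)$,
\[
|\lambda_l(x,\theta)-\lambda|\ge c_1(|x|^2+|\theta-\theta^n|^2).
\]
We assume {\bf H1} and {\bf H2} throughout. For $m=1$ they are the hypotheses of \cite{AP}, and {\bf H3} says that the Hessian is positive or negative definite. Two more conditions are used only in the last two cases of Theorem \ref{main}.

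\medskip
\no{\bf Hypothesis H4.} $\lambda_l(0,\theta)\ne\lambda$ for all $l\ge1$ and all $\theta\ne\theta^n$ in $\T^N$.

\smallskip
\no{\bf Hypothesis H5.} The coefficients are uniformly continuous in $x$ on $\R^N$, and for each $\delta>0$ the infimum of $|\lambda_l(x,\theta)-\lambda|$ over $l\ge1$, $\theta\in\T^N$ and $|x|\ge\delta$ is positive.

\medskip
\no{\bf Notation.} We set $\eta=\sqrt\e$, $D_z=-i\nabla_z$ and $D_y=-i\nabla_y+2\pi\theta^n$. Every $L^2$ norm is written $\|\cdot\|$. For $s\in\{-1,0,1\}$, the norm of $\cH^s=L^2(\R^N_z;H^s(\T^N_y))$ is $\|\cdot\|_s$, and $\|u\|_{s,\e}=\|(1-\e^2\Delta)^{s/2}u\|$ for functions of $x$. Let
\[
\cN=\tfrac12(|D_z|^2+|z|^2-N),\qquad\Lambda=\e(\cN+1).
\]
The eigenvalues of $\cN$ are the integers $j\ge0$, which we call degrees. A function has \emph{degree at most} $j$ if it lies in the range of $\one_{\cN\le j}$. An operator has \emph{bandwidth} $l$ if it changes degrees by at most $l$. Writing $z$ and $D_z$ in terms of creation and annihilation operators, one sees that a product $Z$ of $l$ components of $\eta z$ and $\eta D_z$ has bandwidth $l$ and satisfies
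\begin{equation}\label{ladder}
\|\Lambda^aZU\|_s\le C_{a,l}\|\Lambda^{a+l/2}U\|_s\qquad(a\ge0).
\end{equation}

We pass from functions of $(z,y)$ to functions of $x$ by the map $J=J_\e$,
\[
JU(x)=\e^{-N/4}e^{2i\pi\theta^n\cdot x/\e}\,U(x/\eta,x/\e).
\]
It satisfies
\begin{equation}\label{chain}
-i\e\nabla JU=J(D_y+\eta D_z)U,\qquad xJU=J(\eta zU).
\end{equation}
The two-scale version of $H_\e$ is therefore
\[
{\bf H}=(D_y+\eta D_z)\cdot A(\eta z,y)(D_y+\eta D_z)+c(\eta z,y).
\]
Let $A_T,c_T$ be the Taylor polynomials of order two at $x=0$. By {\bf H2} and boundedness, for each $\kappa>0$,
\begin{equation}\label{taylor}
|A-A_T|+|c-c_T|\le\kappa|x|^2+C_\kappa|x|^3\qquad\text{for all }x\in\R^N.
\end{equation}
One can take $\kappa=0$ for $C^3$ coefficients. With $A_T,c_T$ in place of $A,c$, the operator ${\bf H}-\lambda$ becomes $\sum_{j=0}^4\eta^jL_j$. Here $L_j$ is a sum of products of $j$ components of $z$ and $D_z$, with coefficients bounded from $H^1(\T^N)$ to $H^{-1}(\T^N)$, and
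\[
L_0=D_y\cdot A(0,y)D_y+c(0,y)-\lambda.
\]
Let $\cE=\ker L_0$, let $P$ be the orthogonal projection on $\cE$, and put $Q=1-P$. Let $R:H^{-1}(\T^N)\to H^1(\T^N)$ be the reduced resolvent, so that $L_0R=Q$ and $RP=PR=0$. The homogenized operator is
\begin{equation}\label{Astar}
\Ao^*=P(L_2-L_1RL_1)P\quad\text{on }L^2(\R^N;\cE).
\end{equation}

For $\zeta=(x,\xi)\in\R^{2N}$, let $q(\zeta)$ be the Hermitian matrix obtained by substituting $\zeta$ for $(z,D_z)$ in \eqref{Astar}. We apply degenerate perturbation theory \cite{K} to \eqref{cell} along rays, with $\xi=2\pi(\theta-\theta^n)$. At first order it shows that {\bf H1} means
\begin{equation}\label{crit}
PL_1P=0.
\end{equation}
At second order it shows that the $m$ numbers $\lambda_l-\lambda$ are the eigenvalues of $q(\zeta)$, up to $o(|\zeta|^2)$. Thus under {\bf H3} the matrix $q(\zeta)$ is invertible for every $\zeta\ne0$. For $m=1$, \eqref{Astar} is the operator of \cite{AP}, whose constant $c^*$ appears on moving $D_z$ to the left of $z$ in the mixed terms. A matrix operator of this kind is derived in \cite{M} for smooth potentials.

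\begin{lemma}\label{lemJ}
For $s\in\{-1,0,1\}$ we have $\|JU\|_{s,\e}\le C\|(1+\Lambda)^NU\|_s$. For $v\in L^2(\R^N;\cE)$ we have
\begin{equation}\label{Jv}
|Jv(x)|\le C\e^{-N/4}|v(x/\eta)|_{\cE},\qquad\lim_{\e\to0}\|Jv\|=\|v\|.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to consider $U$ of finite degree and to extend $J$ by continuity. Sobolev's inequality in $z$ on the cubes $\eta(j+[0,1]^N)$ gives
\[
\|JU\|^2=\int_{[0,1]^N}\eta^N\sum_{j\in\mathbb Z^N}|U(\eta(j+y),y)|^2dy\le C\sum_{|\beta|\le N}\|(\eta D_z)^\beta U\|^2.
\]
With \eqref{ladder} and \eqref{chain}, this settles $s=0$ and $s=1$. For $s=-1$, put $U_0=(1+D_y\cdot D_y)^{-1}U$ and $U_1=D_yU_0$, and use
\[
JU=-i\e\div JU_1+J(U_0-\eta D_z\cdot U_1).
\]
If $\psi\in\cE$, the real and imaginary parts of $e^{2i\pi\theta^n\cdot y}\psi$ solve a real scalar elliptic equation. Hence $\psi$ is bounded \cite[Theorem 8.17]{GT}. This gives the inequality in \eqref{Jv}. The limit follows from the weak-$*$ convergence of $(\psi\bar\psi')(\cdot/\eta)$ to its mean, for $\psi,\psi'\in\cE$.
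\end{proof}

Since $A$ is rough, residuals will be small only in $H^{-1}$. To return to $L^2$, let $c_0=1+\sup|c|$ and, for $E$ in a bounded subset of $\R$, put $S_E=(E+c_0)(H_\e+c_0)^{-1}$. This operator commutes with $H_\e$, and $1-S_E=(H_\e+c_0)^{-1}(H_\e-E)$. By coercivity,
\begin{equation}\label{smooth}
\|S_Ef\|\le C\|f\|_{-1,\e},\qquad\|u-S_Eu\|+\|(H_\e-E)S_Eu\|\le C\|(H_\e-E)u\|_{-1,\e}.
\end{equation}

\begin{lemma}\label{lemC}
For $v$ in the Schwartz class $\cS(\R^N;\cE)$, put $\|v\|_*=\|(\cN+1)^{N+3}v\|$ and
\[
\cC v=v-\eta RL_1v-\e R(L_2-L_1RL_1)v.
\]
Then, with $\kappa$ as in \eqref{taylor},
\[
\|(H_\e-\lambda)J\cC v-\e J\Ao^*v\|_{-1,\e}\le\e(C\kappa+C_\kappa\eta)\|v\|_*.
\]
\end{lemma}

\begin{proof}
By \eqref{crit} and $L_0R=Q$,
\begin{equation}\label{formal}
\sum_{j=0}^4\eta^jL_j\,\cC v=\e\Ao^*v+\text{terms with three to six factors $\eta z$, $\eta D_z$}.
\end{equation}
By \eqref{ladder} and Lemma \ref{lemJ}, these terms contribute at most $C\eta^3\|v\|_*$. Replacing $A_T,c_T$ by $A,c$ costs at most a constant times the $L^2$ norm of
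\[
(\kappa|x|^2+C_\kappa|x|^3)\big(|J\cC v|+|\e\nabla J\cC v|\big).
\]
This is estimated by \eqref{chain}, \eqref{ladder} and Lemma \ref{lemJ}.
\end{proof}

\begin{lemma}\label{lemP}
Let $r_0>0$ be small enough. There are polynomials $A_\ell,c_\ell$ in $x$, of degree at most $\ell$ and with coefficients in $L^\infty(\T^N)$, and a nonincreasing sequence $\delta_\ell\ge e^{-\ell}$, such that
\begin{equation}\label{poly}
|A-A_\ell|+|c-c_\ell|\le\delta_\ell+C(2|x|/r_0)^{2K}\qquad(x\in\R^N,\ 1\le\ell\le K).
\end{equation}
Here $\delta_\ell=o(\ell^{-k})$ for $C^k$ coefficients and $\delta_\ell=O(e^{-\ell})$ for analytic coefficients.
\end{lemma}

\begin{proof}
Consider first $|x|\le r_0$. In the analytic case take Taylor polynomials. In the $C^k$ case, Jackson's theorem on a cube \cite{T} gives polynomials of degree at most $\ell$ within $C\ell^{-k}\|f\|_{C^k}$ of a given $f$. They are obtained from $f$ by linear integral operators, so the bound holds for Banach-valued $f$. Subtracting first a polynomial close to $f$ in $C^k$ improves the error to $o(\ell^{-k})$.

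For $|x|\ge r_0$, Chebyshev's bound on the line through $0$ and $x$ gives $|A_\ell|+|c_\ell|\le C(2|x|/r_0)^\ell$, while $A$ and $c$ are bounded.
\end{proof}

\section{Main results}

\no
We first state the two theorems. Their proofs follow four propositions.

\begin{theorem}\label{main}
Assume {\bf H1} and {\bf H2}. Let $u_\e$ solve \eqref{start} with $u_\e^0=J_\e v^0$, where $v^0\in L^2(\R^N;\cE)$.

\smallskip
\no{\rm(i)} The error $\|u_\e(t)-e^{i\lambda t/\e}J_\e e^{it\Ao^*}v^0\|$ tends to zero uniformly on bounded time intervals. If the coefficients are $C^3$ and $v^0\in\cS$, it is at most $C\sqrt\e\,e^{C|t|}$, and at most $C\sqrt\e\,(1+|t|)$ under {\bf H3}.

\smallskip
\no{\rm(ii)} Assume {\bf H3}, and consider any of the following cases, where $\gamma>0$ is a sufficiently small constant:
\begin{enumerate}
\item[(a)] the coefficients are $C^k$, $k\ge2$, and $T_\e=T\e^{1-k}$ with $T>0$ arbitrary;
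\item[(b)] the coefficients are analytic, and $T_\e=e^{\gamma/\e}$;
\item[(c)] {\bf H4} holds, and $T_\e=e^{\gamma/\e}$;
\item[(d)] {\bf H4} and {\bf H5} hold, and $T_\e=\infty$.
\end{enumerate}
There are self-adjoint operators $\Ao^*_\e$, which preserve each eigenspace of $\Ao^*$ and converge to $\Ao^*$ on it, such that
\begin{equation}\label{long}
\lim_{\e\to0}\ \sup_{|t|\le T_\e}\big\|u_\e(t)-e^{i\lambda t/\e}J_\e e^{it\Ao^*_\e}v^0\big\|=0.
\end{equation}
Neither $\gamma$ nor $\Ao^*_\e$ depends on $v^0$. In particular
\begin{equation}\label{loc}
\lim_{\varrho\to\infty}\ \limsup_{\e\to0}\ \sup_{|t|\le T_\e}\int_{|x|>\varrho\sqrt\e}|u_\e(t,x)|^2dx=0.
\end{equation}
\end{theorem}

\begin{theorem}\label{sharp}
Let $N\ge2$ and $k\ge2$, and let $\Gamma(\e)\to\infty$ as $\e\to0$. There are a constant matrix $A$ and a potential $c$, of class $C^k$ in $x$ and smooth in $y$, with the following properties. Hypotheses {\bf H1}--{\bf H3} hold at a simple eigenvalue with positive definite Hessian. For a Gaussian $v^0$ of norm one and $u^0_\e=J_\e v^0$, there are $\e_j\to0$ and $0<t_j\le\Gamma(\e_j)\e_j^{1-k}$ such that
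\[
\lim_{j\to\infty}\int_{|x|\le j\sqrt{\e_j}}|u_{\e_j}(t_j,x)|^2dx=0.
\]
\end{theorem}

\begin{remark}\label{oneD}
For $N=1$, {\bf H1} implies {\bf H4}. Indeed, the Hill discriminant $\Delta$ at $x=0$ satisfies $\Delta(\lambda_l(0,\theta))=2\cos2\pi\theta$. Differentiating at $\theta^n$ gives $\sin2\pi\theta^n=0$. Hence $\Delta(\lambda)=\pm2$, and this value determines $\theta$ in $\T$. So case (c) applies, and the restriction $N\ge2$ in Theorem \ref{sharp} is necessary.
\end{remark}

The first proposition collects standard properties of quadratic operators.

\begin{proposition}\label{propA}
The operator $\Ao^*$ is essentially self-adjoint on $\cS(\R^N;\cE)$. For $v\in\cS$ and integers $l\ge1$,
\[
\|(\cN+1)^le^{it\Ao^*}v\|\le e^{C_l|t|}\|(\cN+1)^lv\|.
\]
Under {\bf H3} we also have
\begin{equation}\label{ell}
\|(\cN+1)^lv\|\le C_l\big(\|(\Ao^*)^lv\|+\|v\|\big).
\end{equation}
In that case $\Ao^*$ has the same domain as $\cN$ and has compact resolvent.
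\end{proposition}

\begin{proof}
Since $\cN$ is scalar, $[\Ao^*,(\cN+1)^{2l}]$ is a polynomial of degree at most $4l$ in $(z,D_z)$. Its quadratic form is therefore bounded by $C\|(\cN+1)^lv\|^2$. Gronwall's lemma gives the first estimate for the Galerkin approximations $\one_{\cN\le j}\Ao^*\one_{\cN\le j}$, uniformly in $j$. As $j\to\infty$ we obtain solutions in $\cS$, which are unique because $\Ao^*$ is symmetric. They define a unitary group preserving $\cS$, whose generator is the closure of $\Ao^*$ \cite[Theorem VIII.10]{RS}.

Under {\bf H3} the matrix $q(\zeta)^{2l}-c_2|\zeta|^{4l}$ is nonnegative for some $c_2>0$. So is its anti-Wick quantization \cite[Section 24]{Sh}. The latter differs from $(\Ao^*)^{2l}-c_2(2\cN)^{2l}$ by a polynomial of degree less than $4l$, which is absorbed by interpolation. This proves \eqref{ell}.
\end{proof}

We now define the reference operator, assuming {\bf H3}. Fix $r_0$ as in Lemma \ref{lemP}, and let $r>0$ be a small constant. For $\e\ll r^2$, let $K$ be the power of two with
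\[
r^2/2<\e K\le r^2,
\]
and let $\Pi=\one_{\cN\le K}$. By Lemma \ref{lemJ}, $J$ is bounded uniformly in $\e$, for $s=-1,0,1$, on functions of degree at most $4K$. Put
\[
V=\Pi({\bf H}-\lambda-L_0)\Pi,\qquad V_1=\eta\Pi L_1\Pi,\qquad V_2=\e\Pi L_2\Pi,\qquad V_3=V-V_1-V_2.
\]
These are bounded symmetric operators from $\cH^1$ to $\cH^{-1}$. Our substitute for $H_\e-\lambda$ is
\[
\hH=L_0+V+B,\qquad B=\e\Ao^*P-P(V_2-V_1RV_1)P.
\]
It maps $\cD=\{U\in\cH^1:\cN PU\in\cH^0\}$ to $\cH^{-1}$. By \eqref{Astar}, the symmetric operator $B$ vanishes on functions of degree at most $K-2$. Its role is to continue the well by $\e\Ao^*$ beyond degree $K$.

\begin{proposition}\label{propH}
Assume {\bf H3}. For every sufficiently small $r$, the following hold as $\e\to0$.
\begin{enumerate}
\item[(a)] $\hH\mp i\e$ is an isomorphism from $\cD$ onto $\cH^{-1}$, and the part of $\hH$ in $\cH^0$ is self-adjoint.
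\item[(b)] Let $M>0$ be fixed and $|E|\le M\e$. If $U\in\cD$ has no component of degree less than $K/8$, then $\|U\|_1\le C\|(\hH-E)U\|_{-1}$, with $C$ independent of $M$.
\item[(c)] If $f_\e\rightharpoonup f$ weakly in $\cH^0$, then $(\e^{-1}\hH-i)^{-1}f_\e\to(\Ao^*-i)^{-1}Pf$ strongly in $\cH^1$.
\item[(d)] If $U\in\cH^1$ has degree at most $K/2$, then
\[
\|(H_\e-\lambda)JU-J\hH U\|_{-1,\e}\le C\delta_{K/4}\|U\|_1.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Until $r$ is chosen, constants are independent of $r$. From \eqref{ladder}, \eqref{taylor} and $\|\Lambda\Pi\|\le2r^2$ we get
\begin{equation}\label{V3}
\|V_3U\|_{-1}\le C\kappa\|\Lambda\Pi U\|_1+C_\kappa\|\Lambda^{3/2}\Pi U\|_1,
\end{equation}
and hence
\begin{equation}\label{Vb}
\|(V-V_1)U\|_{-1}\le C\|\Lambda\Pi U\|_1,\qquad\|VU\|_{-1}\le C\|\Lambda^{1/2}\Pi U\|_1\le Cr\|U\|_1.
\end{equation}
For small $r$ and complex $|E|\le r$, the operator $Q(L_0+V-E)Q$ thus has a uniformly bounded inverse $G:Q\cH^{-1}\to Q\cH^1$. We extend it by $GP=0$. Then $G=R-G(V-E)R$.

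Write $v=PU$. By \eqref{crit} and the definition of $B$, the equation $(\hH-E)U=f$ is equivalent to
\begin{equation}\label{schur}
QU=G(f-Vv),\qquad(\e\Ao^*+F-E)v=Pf-PVGf,
\end{equation}
where $F=PV_3P-P(VGV-V_1RV_1)P$. We have
\[
VGV-V_1RV_1=VG(V-V_1)+(V-V_1)RV_1-VG(V-E)RV_1.
\]
By \eqref{ladder} and \eqref{Vb}, the three terms applied to $v$ are bounded in $\cH^{-1}$ by
\[
Cr\|\Lambda v\|,\qquad C\|\Lambda^{3/2}\Pi v\|,\qquad Cr\big(\|\Lambda v\|+|E|\,\|v\|\big).
\]
Together with \eqref{V3}, this gives
\[
\|Fv\|\le(C\kappa+C_\kappa r)\big(\|\Lambda v\|+|E|\,\|v\|\big).
\]
By \eqref{ell}, $\|\Lambda v\|\le C_0\e\|(\Ao^*\mp i)v\|$. Choose $\kappa$, and then $r$, so that $C\kappa+C_\kappa r\le1/(4C_0)$.

For $E=\pm i\e$, the second equation of \eqref{schur} is now uniquely solvable by a Neumann series. Since $\hH$ is symmetric, (a) follows. For $|E|\le M\e$, \eqref{schur} yields
\begin{equation}\label{apriori}
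\|\Lambda v\|\le C\|f\|_{-1}+C(M+1)\e\|v\|,\qquad\|QU\|_1\le C\|f\|_{-1}+C\|\Lambda^{1/2}\Pi v\|.
\end{equation}
This implies (b), because $\Lambda\ge r^2/16$ on degrees at least $K/8$.

To prove (c), let $U_\e=(\e^{-1}\hH-i)^{-1}f_\e$, which is bounded in $\cH^0$. By \eqref{apriori}, $(\cN+1)PU_\e$ is bounded and $\|QU_\e\|_1=O(\eta)$. Along a subsequence, $U_\e$ therefore converges in $\cH^1$ to some $v=Pv$ in the domain of $\cN$. If $\varphi=P\varphi$ has finite degree, then \eqref{formal} and \eqref{V3} give $\|\e^{-1}\hH\cC\varphi-\Ao^*\varphi\|_{-1}\to0$. Testing the equation for $U_\e$ against $\cC\varphi$, we obtain $(\Ao^*-i)v=Pf$ in the limit. This identifies $v$ and proves (c).

For (d), note that $\e|z|^2$ has norm at most $Cr^2$ on functions of degree at most $4K$. Applying this $K$ times, we get, for $r$ small compared with $r_0$,
\begin{equation}\label{outside}
\|(2\eta|z|/r_0)^{2K}U\|\le e^{-K}\|U\|\qquad\text{if $U$ has degree at most $K+1$}.
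\end{equation}
Let $H^{(\ell)}$, ${\bf H}^{(\ell)}$ and $V^{(\ell)}$ be defined like $H_\e$, ${\bf H}$ and $V$, with coefficients $A_\ell,c_\ell$. Then ${\bf H}^{(\ell)}$ and $V^{(\ell)}$ have bandwidth $\ell+2$. By \eqref{poly} and \eqref{outside},
\begin{equation}\label{band}
\|V-V^{(\ell)}\|_{\cH^1\to\cH^{-1}}\le C\delta_\ell\qquad(1\le\ell\le K).
\end{equation}
Take $\ell=K/4$ and $U$ as in (d). Then $BU=0$ and ${\bf H}^{(\ell)}U$ has degree at most $K$. Also $H^{(\ell)}JU=J{\bf H}^{(\ell)}U$ by \eqref{chain}. Hence
\[
(H_\e-\lambda)JU-J\hH U=(H_\e-H^{(\ell)})JU-J(V-V^{(\ell)})U.
\]
The last term is controlled by \eqref{band}. The one before it is bounded by a constant times the $L^2$ norm of
\[
\big(\delta_\ell+(2|x|/r_0)^{2K}\big)\big(|JU|+|J(D_y+\eta D_z)U|\big).
\]
Move the polynomial weight inside $J$. The degrees stay below $4K$, so \eqref{outside} gives the bound $C\delta_\ell\|U\|_1$.
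\end{proof}

Let $\sigma$ be an eigenvalue of $\Ao^*$, with eigenspace $\cF_\sigma$. We say that $H_\e$ has \emph{quasimodes of accuracy $\rho_\e$ at $\sigma$} if, for small $\e$, there are an orthonormal basis $(v_i^\e)$ of $\cF_\sigma$, real numbers $\sigma_i^\e$ and functions $\phi_i^\e$ such that
\begin{equation}\label{quasi}
\sigma_i^\e\to\sigma,\qquad\|\phi_i^\e-Jv_i^\e\|\to0,\qquad\|(H_\e-\lambda-\e\sigma_i^\e)\phi_i^\e\|\le\rho_\e.
\end{equation}
The next result is the main step.

\begin{proposition}\label{propQ}
Assume {\bf H3}. At every eigenvalue $\sigma$ of $\Ao^*$, there are quasimodes of accuracy $\rho_\e=o(\e^k)$ if the coefficients are $C^k$, $k\ge2$. If they are analytic, one can take $\rho_\e=O(e^{-\gamma_0/\e})$, with $\gamma_0>0$ independent of $\sigma$.

For any sufficiently small $r_0$, and then $r$, one can also arrange that $\|\phi_i^\e\|_{L^2(|x|>r_0)}\le\rho_\e$ and that, when $\sigma$ is simple, $\e\mapsto\sigma^\e_1$ is continuous on $(2^{-j-1}r^2,2^{-j}r^2]$ for all large $j$.
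\end{proposition}

\begin{proof}
{\bf First step.} The operator $(\Ao^*-i)^{-1}P$ is compact. Proposition \ref{propH}(c) therefore implies that $(\e^{-1}\hH-i)^{-1}$ converges to it in norm. Consequently the spectral projection of $\e^{-1}\hH$ for a small interval around $\sigma$ converges in norm to the projection on $\cF_\sigma$. We obtain orthonormal eigenvectors $U_i^\e$ of $\hH$, with eigenvalues $\e\sigma_i^\e$, and an orthonormal basis $(v_i^\e)$ of $\cF_\sigma$, such that
\[
\sigma_i^\e\to\sigma,\qquad\|U_i^\e-v_i^\e\|\to0.
\]
While $K$ is constant, $\hH:\cD\to\cH^{-1}$ depends continuously on $\e$, and so does its resolvent. This proves the continuity statement.

\smallskip
\no{\bf Second step.} We estimate a commutator. For $U\in\cH^1$ put $\tau(j)=\|\one_{\cN\ge j}U\|_1$. Given integers $j\ge K/8$ and $w\ge1$ with $j+w\le K/2$, let
\[
\chi=\min\{1,(\cN-j)_+/w\}.
\]
This operator commutes with $L_0$ and with $B$. If $X:\cH^1\to\cH^{-1}$ has bandwidth $l$, then
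\[
\|[X,\chi]U\|_{-1}\le C\frac lw\|X\|\,\tau(j-l).
\]
To see this, cut the degrees into blocks of length $l$. The operator $X$ couples only equal or adjacent blocks, on whose union $\chi$ is within $2l/w$ of a constant. Moreover the commutator vanishes on degrees at most $j-l$.

Let $\ell_0\le K$ be a power of two. Write $V$ as the sum of $V^{(1)}$, the differences $V^{(\ell)}-V^{(\ell/2)}$ for $\ell=2,4,\dots,\ell_0$, and $V-V^{(\ell_0)}$. With the convention $\delta_{1/2}=1$, \eqref{band} gives
\begin{equation}\label{comm}
\|[V,\chi]U\|_{-1}\le\frac Cw\sum_{\ell=1,2,4,\dots,\ell_0}\ell\,\delta_{\ell/2}\,\tau(j-3\ell)+C\delta_{\ell_0}\|U\|_1.
\end{equation}
By {\bf H2}, the sum of $\ell\delta_{\ell/2}$ over all powers of two is finite.

\smallskip
\no{\bf Third step.} Now take $U=U_i^\e$ and $E=\e\sigma_i^\e$. By \eqref{apriori}, $\|U\|_1\le C$. Since $(\hH-E)\chi U=[V,\chi]U$, Proposition \ref{propH}(b) and \eqref{comm} yield
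\begin{equation}\label{rec}
\tau(j+w)\le\frac Cw\sum_{\ell=1,2,4,\dots,\ell_0}\ell\,\delta_{\ell/2}\,\tau(j-3\ell)+C\delta_{\ell_0},
\end{equation}
with $C$ independent of $\sigma$.

In the $C^k$ case take $w=\ell_0=2^{-p}K$, with a fixed integer $p$ such that $2^p\ge16(k+1)$. Then \eqref{rec} implies $\tau(j+w)\le CK^{-1}\tau(j-3w)+C\delta_w$. Apply this $k+1$ times, starting from $j+w=K/2$. We get
\[
\tau(K/2)\le CK^{-k-1}+C\delta_w=o(\e^k).
\]

In the analytic case take $\ell_0=K$ and a fixed $w\ge12$, and set
\[
\Sigma=\max_{j\le K/2}e^{(j-K/8)/w}\tau(j).
\]
The terms with $j\le K/8+w$ are bounded. For the others we use \eqref{rec}, and find
\[
\Sigma\le C+\frac Cw\sum_{\ell\ge1}\ell e^{-\ell/2+3\ell/w}\,\Sigma\le C+\frac{C'}w\Sigma,
\]
with $C'$ independent of $w$. Choosing $w\ge2C'$ gives $\tau(K/2)\le Ce^{-3K/(8w)}$.

\smallskip
\no{\bf Fourth step.} Let $U'=\one_{\cN<K/2}U$. As $(\hH-E)U'$ has degree at most $K$,
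\[
(\hH-E)U'=-\Pi(\hH-E)(U-U').
\]
The operator $\Pi\hH$ is uniformly bounded from $\cH^1$ to $\cH^{-1}$. Proposition \ref{propH}(d) therefore gives
\[
\|(H_\e-\lambda-E)JU'\|_{-1,\e}\le C\tau(K/2)+C\delta_{K/4}.
\]
By \eqref{outside}, $\|JU'\|_{L^2(|x|>r_0)}\le Ce^{-K}$. Finally, by Lemma \ref{lemJ},
\[
\|JU'-Jv_i^\e\|\le C\|U-v_i^\e\|+C\|\one_{\cN\ge K/2}v_i^\e\|\to0.
\]
In view of \eqref{smooth}, $\phi_i^\e=S_{\lambda+E}JU'$ has all the required properties.
\end{proof}

When no other Bloch frequency has energy $\lambda$ at $x=0$, further regularity is not needed.

\begin{proposition}\label{propE}
Under {\bf H3} and {\bf H4} there are quasimodes of accuracy $O(e^{-\gamma_0/\e})$ at every eigenvalue $\sigma$ of $\Ao^*$, with $\gamma_0>0$ independent of $\sigma$. If {\bf H5} also holds, there are quasimodes of accuracy $0$, that is, true eigenfunctions.
\end{proposition}

\begin{proof}
We assume {\bf H5} in the first three steps.

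\smallskip
\no{\bf First step.} For each $\delta>0$ and small $\e$,
\begin{equation}\label{ext}
\|u\|_{1,\e}\le C_\delta\|(H_\e-\lambda)u\|_{-1,\e}\qquad\text{if $u\in H^1$ vanishes on $\{|x|<\delta\}$}.
\end{equation}
Indeed, let $H_{\e,a}$ be the periodic operator with slow variable frozen at $a$. By {\bf H5}, it satisfies this inequality for all $u\in H^1$, uniformly in $|a|\ge\delta/2$. Take a partition $\sum\chi_j^2=1$, with $\chi_j(x)=\chi_0(x/\eta-j)$ and $\chi_0\in C_c^\infty$. By uniform continuity, $(H_{\e,\eta j}-\lambda)\chi_ju$ differs from $\chi_j(H_\e-\lambda)u$, in the norm $\|\cdot\|_{-1,\e}$, by $o(1)$ times the $L^2$ norm of $|u|+|\e\nabla u|$ on the support of $\chi_j$. Squaring and summing over $j$ gives \eqref{ext}.

\smallskip
\no{\bf Second step.} We claim that no sequence $u=u^\e$ can satisfy
\begin{equation}\label{absurd}
\|u\|=1,\qquad\|(H_\e-\lambda)u\|=O(\e),\qquad\langle u,J\varphi\rangle\to0\quad\text{for all }\varphi\in L^2(\R^N;\cE).
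\end{equation}
Suppose that one does. Then $\|u\|_{1,\e}$ is bounded. By \eqref{ext} and a cutoff, $u$ and $\e\nabla u$ tend to zero in $L^2(|x|>\delta)$ for every $\delta>0$. Hence $\|(H_{\e,0}-\lambda)u\|_{-1,\e}\to0$.

On the functions of $\cH^0$ whose Fourier transform in $z$ is supported in $\eta^{-1}[-\pi,\pi]^N$, the map $J$ is unitary onto $L^2(\R^N)$. It is the inverse Bloch transform, and it turns $H_{\e,0}$ into the cell operator at $(0,\theta^n+\eta D_z/2\pi)$. Write $u=JU$ in this way. By {\bf H4} and the continuity in $\theta$ of the projection on the $m$ branches,
\[
\|U-\one_{|\eta D_z|\le\delta}PU\|\to0\qquad\text{for every }\delta\in(0,1).
\]
Choose $g\in\cS(\R^N)$ with $g(0)=1$ and compactly supported Fourier transform. Then $g(x/\delta)u-u\to0$. The function $v_\delta=g(\eta z/\delta)\one_{|\eta D_z|\le\delta}PU$ still belongs to the space on which $J$ is unitary, so $\|U-v_\delta\|\to0$. Also $\langle\Lambda v_\delta,v_\delta\rangle\le C\delta^2+o(1)$. Since $\delta$ is arbitrary, $\one_{\cN>K/8}PU\to0$. Thus $v=\one_{\cN\le K/8}PU$ satisfies $\|u-Jv\|\to0$. The last condition in \eqref{absurd}, for $\varphi$ with compactly supported Fourier transform, shows that $v\rightharpoonup0$.

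By Proposition \ref{propH}(c), $\Phi=(\e^{-1}\hH-i)^{-1}v$ tends to zero in $\cH^1$. Take $\chi$ as in \eqref{comm}, with $j=w=K/4$ and $\ell_0=K$. Then
\[
(\hH-i\e)(1-\chi)\Phi=\e v-[V,\chi]\Phi,\qquad\|[V,\chi]\Phi\|_{-1}=o(\e).
\]
Proposition \ref{propH}(d) gives
\[
\|(H_\e-\lambda-i\e)J(1-\chi)\Phi-\e Jv\|_{-1,\e}=o(\e).
\]
Pairing with $u$ and using \eqref{absurd}, we get $\langle Jv,u\rangle\to0$. This contradicts $\|u-Jv\|\to0$.

\smallskip
\no{\bf Third step.} Let $s>0$ be less than the distance from $\sigma$ to the other eigenvalues of $\Ao^*$. Let $\cP$ be the spectral projection of $H_\e$ for the interval with centre $\lambda+\e\sigma$ and radius $\e s$. By Proposition \ref{propQ} with $k=2$, $\cP J\varphi-J\varphi\to0$ for $\varphi\in\cF_\sigma$, and $\cP J\varphi\to0$ for $\varphi\perp\cF_\sigma$. Unit vectors in the range of $\cP$ and orthogonal to $J\cF_\sigma$ would thus satisfy \eqref{absurd}. Hence for small $\e$ the range of $\cP$ is $\cP J\cF_\sigma$, and has the dimension of $\cF_\sigma$. Since $s$ can be arbitrarily small, an orthonormal basis of eigenfunctions in this range satisfies \eqref{quasi} with $\rho_\e=0$.

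\smallskip
\no{\bf Fourth step.} We now drop {\bf H5}. By {\bf H3}, {\bf H4} and compactness, there is $a>0$ such that $\lambda$ is not a Bloch eigenvalue at any $x$ with $0<|x|\le4a$. For $|x|>4a$, replace the slow variable $x$ in the coefficients by $4ax/|x|$. The new operator satisfies {\bf H5}. Let $\phi$ be one of its eigenfunctions from the third step.

Let $\chi$ be smooth, zero for $|x|\le a/2$ and one for $|x|\ge a$. Put $d(x)=\min\{(|x|-a)_+,a\}$. Conjugation by $e^{\mu d/\e}$ changes the operator by $O(\mu)$, from the norm $\|\cdot\|_{1,\e}$ to the norm $\|\cdot\|_{-1,\e}$. Moreover $d=0$ on the support of $\nabla\chi$. So for a small fixed $\mu$, \eqref{ext} gives $\|e^{\mu d/\e}\chi\phi\|_{1,\e}\le C$. Thus $\phi$ and $\e\nabla\phi$ are $O(e^{-\mu a/\e})$ in $L^2(|x|>2a)$. The two operators agree on $\{|x|\le4a\}$, so $\phi$ has an exponentially small residual for $H_\e$ in the norm $\|\cdot\|_{-1,\e}$. We conclude by \eqref{smooth}.
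\end{proof}

\no{\bf Proof of Theorem \ref{main}.}
By \eqref{Jv} and unitarity, each convergence statement need only be proved for a dense set of $v^0$.

For (i), let $v^0\in\cS$, $v(t)=e^{it\Ao^*}v^0$ and $w(t)=S_\lambda J\cC v(t)$. Lemmas \ref{lemJ} and \ref{lemC} and \eqref{smooth} give
\[
\|w-Jv\|\le C\eta\|v\|_*,\qquad\|(i\e\partial_t+H_\e-\lambda)w\|\le\e(C\kappa+C_\kappa\eta)\|v\|_*.
\]
For the second bound we also used $\|J(\cC-1)\Ao^*v\|\le C\eta\|v\|_*$. By Duhamel's formula, the error in (i) is at most
\[
\big(C\eta+(C\kappa+C_\kappa\eta)|t|\big)\sup_{|s|\le|t|}\|v(s)\|_*.
\]
By Proposition \ref{propA}, the supremum is $O(e^{C|t|})$, and it is bounded under {\bf H3}. Let $\e\to0$ and then $\kappa\to0$. For $C^3$ coefficients take $\kappa=0$ instead.

For (ii), take the quasimodes of Proposition \ref{propQ} or \ref{propE}, and $\gamma<\gamma_0$. In every case $|t|\rho_\e/\e\to0$ uniformly for $|t|\le T_\e$. On $\cF_\sigma$ define $\Ao^*_\e v_i^\e=\sigma_i^\e v_i^\e$ when $\e$ is small enough for these objects to exist, and $\Ao^*_\e=\sigma$ otherwise. By \eqref{quasi},
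\[
\big\|e^{itH_\e/\e}Jv_i^\e-e^{i\lambda t/\e}e^{it\sigma_i^\e}Jv_i^\e\big\|\le2\|\phi_i^\e-Jv_i^\e\|+|t|\rho_\e/\e.
\]
This proves \eqref{long} for finite sums of eigenfunctions, which are dense. The component of $e^{it\Ao^*_\e}v^0$ in each $\cF_\sigma$ has the same norm as that of $v^0$. All these functions therefore lie in one compact subset of $L^2(\R^N;\cE)$, and \eqref{loc} follows from \eqref{long} and \eqref{Jv}. \hfill$\Box$

\bigskip
\no{\bf Proof of Theorem \ref{sharp}.}
We take $N=2$ until the last paragraph. We build a medium with a minimum and a stable indefinite critical point, at the same position and energy. The levels of the second are dense, so one of its very wide states can be made resonant with the ground state of the first. A perturbation that is small in $C^k$ then exchanges the two.

\smallskip
\no{\bf First step: the unperturbed medium.}
Let $e_0<e_1<e_2<e_3$ be the first band edges of $-\partial_y^2+\cos2\pi y$; all its gaps are open \cite[Section XIII.16]{RS}. The eigenvalue $e_0$ is periodic, $e_1$ and $e_2$ are antiperiodic, and all three are simple. Let $p_0,p_1,p_2$ be their real normalized eigenfunctions. In $\theta$, the edges $e_0$ and $e_2$ are minima and $e_1$ is a maximum. They are nondegenerate, as one sees by differentiating twice the identity in Remark \ref{oneD}.

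Put $b=(e_1-e_0)/(e_2-e_0)$ and $g(s)=s^2/(1+s^2)$. The function $p_1$ has a zero and $p_0$ has none, so $p_0^2$ and $p_1^2$ are linearly independent. We can thus choose a smooth periodic $W$ with arbitrarily prescribed values $\int_0^1Wp_0^2>0>\int_0^1Wp_1^2$. Consider on the line
\[
H_\e^{\rm I}=-\e^2\partial_s^2+\cos\frac{2\pi s}\e+g(s)W\Big(\frac s\e\Big),\qquad
H_\e^{\rm II}=b\Big(-\e^2\partial_s^2+\cos\frac{2\pi s}\e\Big)+g(s).
\]
Their coefficients are analytic in the slow variable. Hypotheses {\bf H1}--{\bf H3} hold at $s=0$ for $H^{\rm I}_\e$ at the energies $e_0$ and $e_1$, and for $H^{\rm II}_\e$ at $be_2$ and $be_0$. Each of the four homogenized operators is a combination of $D_z^2$ and $z^2$ with coefficients of the same sign. Their eigenfunctions are dilated Hermite functions. Their eigenvalues are simple and equal, in the same order, to
\[
(2j+1)\omega_1,\qquad-(2j+1)\omega_1',\qquad(2j+1)\omega_2,\qquad(2j+1)\omega_2'\qquad(j\ge0),
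\]
with positive $\omega_i,\omega_i'$. We choose $W$ so that $\omega_1/\omega_1'$ is not in the countable field $\mathbb Q(\omega_2/\omega_2')$.

For $\nu>0$ define
\[
A=\operatorname{diag}(1,b),\qquad c^\nu(x,y)=\cos2\pi y_1+b\cos2\pi y_2+g(x_1)W(y_1)+g(\nu x_2).
\]
At $x=0$, the number $\lambda=e_0+be_2=e_1+be_0$ is a Bloch eigenvalue at both $\theta^n=(0,\frac12)$ and $\theta'=(\frac12,0)$. The corresponding quasi-periodic waves are
\[
\Psi(y)=p_0(y_1)p_2(y_2),\qquad\Psi'(y)=p_1(y_1)p_0(y_2).
\]
At $\theta'$ it is the lowest eigenvalue and is simple. At $\theta^n$ it is the second, and it is simple because $e_3+be_1>\lambda$. The Hessian at $(0,\theta^n)$ is positive definite. The homogenized levels at the two points are indexed by pairs $\alpha$ of nonnegative integers:
\[
\sigma_\alpha(\nu)=(2\alpha_1+1)\omega_1+\nu(2\alpha_2+1)\omega_2,\qquad
\sigma'_\alpha(\nu)=-(2\alpha_1+1)\omega_1'+\nu(2\alpha_2+1)\omega_2'.
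\]
We denote their real normalized eigenfunctions by $h_{\alpha,\nu}$ and $h'_{\alpha,\nu}$, and write
\[
[\Theta,f]_\e(x)=\e^{-1/2}\Theta(x/\e)f(x/\eta).
\]

\smallskip
\no{\bf Second step: an exact resonance.}
In this step and the next we prove the following claim.

\smallskip
\emph{Let $\nu_0>0$, $\delta>0$, $\varrho>0$ and a real $f\in C_c^\infty(\R^2\setminus\{0\})$ be given. There exist $\e<\delta$, $0<t\le\Gamma(\e)\e^{1-k}$, $\nu>0$ with $|\nu-\nu_0|<\delta$, and a real $\tilde f\in C_c^\infty(\R^2\setminus\{0\})$ with $\|\tilde f\|_{C^k}\le\delta$, such that the solution with potential $c^\nu+f+\tilde f$ and initial value $[\Psi,h_{0,\nu}]_\e$ satisfies $\|u_\e(t)\|_{L^2(|x|\le\varrho\eta)}<\delta$.}

\smallskip
The equation $\sigma_0(\nu)=\sigma'_\alpha(\nu)$ has the solution
\[
\nu_*=\frac{\omega_1+(2\alpha_1+1)\omega_1'}{(2\alpha_2+1)\omega_2'-\omega_2}.
\]
As $\alpha_2\to\infty$ we can choose $\alpha_1$ so that $\nu_*\to\nu_0$. Hermite functions of large order tend to zero in $L^2_{\rm loc}$. We may therefore fix $\alpha$ with
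\begin{equation}\label{wide}
|\nu_*-\nu_0|<\delta,\qquad\|h'_{\alpha,\nu_*}\|_{L^2(|z|\le\varrho)}<\delta.
\end{equation}
By the choice of $W$, the ratio $\nu_*\omega_2'/\omega_1'$ is irrational. The levels $\sigma'_\beta(\nu_*)$ are thus distinct. So at $\nu_*$ no third level of either family equals $\sigma_0=\sigma'_\alpha$.

Let $H^\circ$ be the operator with potential $c^\nu+f$. The dilation $s=\nu x_2$ turns the $x_2$-part of $H^\circ-f$ into $H^{\rm II}_{\nu\e}$. Apply Proposition \ref{propQ} at the four one-dimensional edges, with the same $r_0$ and $r$. Take $r_0$ so small that $f$ vanishes where $|x_1|\le r_0$ and $|\nu x_2|\le r_0$, for all $\nu\ge\nu_*/2$. Tensor products then give quasimodes of $H^\circ$, with exponentially small residuals, for every level of the two families.

Restrict $\e$ to the sequence $\nu_*\e=\frac342^{-j}r^2$. The difference between the corrected values of $\sigma_0(\nu)$ and $\sigma'_\alpha(\nu)$ is then continuous on $|\nu/\nu_*-1|\le\frac14$. It converges to a nonconstant affine function vanishing at $\nu_*$. Hence it has a zero $\nu=\nu_\e\to\nu_*$, which we now adopt. Write $h=h_{0,\nu_*}$ and $h'=h'_{\alpha,\nu_*}$. After fixing phases, we have two quasimodes
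\[
\phi=[\Psi,h]_\e+o(1),\qquad\phi'=[\Psi',h']_\e+o(1)
\]
with the same energy $E=E_\e$ and with exponentially small residuals.

\smallskip
\no{\bf Third step: the exchange.}
Choose a real $\chi\in C_c^\infty(\R^2\setminus\{0\})$ with $\int\chi hh'>0$. Set
\[
Y(x)=(\Psi\Psi')(x/\e)\,\chi(x/\eta),\qquad\mu=\int_{[0,1]^2}(\Psi\Psi')^2dy\int_{\R^2}\chi hh'\,dz>0.
\]
The functions $\e^kY$ are bounded in $C^k$. Fix $a>0$, independent of $\e$, so that $\tilde f=a\e^kY$ has $C^k$ norm at most $\delta$. Let $\cP$ be the spectral projection of $H^\circ$ for $[E-\e^{3/2},E+\e^{3/2}]$. We show that
\begin{equation}\label{res}
\cP(Y\phi-\mu\phi')\to0,\qquad\cP(Y\phi'-\mu\phi)\to0.
\end{equation}

We have $Y\phi=[\Psi^2\Psi',\chi h]_\e+o(1)$. Expand $\Psi^2\Psi'$ in the $\theta'$-quasi-periodic eigenfunctions at $x=0$. In the component along $\Psi'$, expand $\chi h$ in the basis $(h'_{\beta,\nu_*})$. If $|\Theta|$ is bounded and periodic, then $\|[\Theta,\varphi]_\e\|\to\|\Theta\|_{L^2([0,1]^2)}\|\varphi\|$. So both expansions can be truncated with an arbitrarily small limiting error, and we can treat their terms one by one.

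A term belonging to a Bloch eigenvalue $\lambda''\ne\lambda$ is a quasimode of $H^\circ$ with energy $\lambda''$ and residual $O(\eta)$, by direct differentiation. A term with $\Psi'$ and $\beta\ne\alpha$ is, up to $o(1)$, a quasimode with exponentially small residual, whose energy differs from $E$ by at least a fixed multiple of $\e$. The images under $\cP$ of both kinds of terms tend to zero. The remaining term is $\mu\phi'+o(1)$. This proves the first limit in \eqref{res}. The second is proved in the same way, at $\theta^n$.

Define
\[
\xi_\pm=(H^\circ-E)^{-1}(1-\cP)(Y\mp\mu)(\phi\pm\phi'),\qquad\phi_\pm=\phi\pm\phi'-a\e^k\xi_\pm.
\]
Then $\|\xi_\pm\|=O(\e^{-3/2})$. Since $k\ge2$, we have $\phi_\pm=\phi\pm\phi'+o(1)$. Moreover, by \eqref{res},
\[
(H^\circ+\tilde f-E\mp a\mu\e^k)\phi_\pm=a\e^k\cP(Y\mp\mu)(\phi\pm\phi')+O(\e^{2k-3/2})=o(\e^k).
\]
At the time $t=\pi\e^{1-k}/(2a\mu)$ it follows that
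\[
e^{it(H^\circ+\tilde f-E)/\e}\phi=\tfrac12(i\phi_+-i\phi_-)+o(1)=i\phi'+o(1).
\]
We have $t\le\Gamma(\e)\e^{1-k}$ for small $\e$. The claim now follows from \eqref{wide}.

\smallskip
\no{\bf Fourth step: iteration.}
Start from $\nu_0=1$ and $f=0$. At stage $j\ge1$, apply the claim to $\nu_{j-1}$ and $f_1+\dots+f_{j-1}$, with $\varrho=j$ and with $\delta$ so small that
\[
\delta\le2^{-j-1},\qquad\delta\,t_i/\e_i\le2^{-j}\quad\text{for all }i<j.
\]
This produces $\e_j,t_j,\nu_j$ and $f_j$. The $\nu_j$ converge to some $\nu\in[\frac12,\frac32]$, and $\sum f_j$ converges in $C^k$. Put $c=c^\nu+\sum f_j$. The sum vanishes at $x=0$ together with its derivatives up to order $k$. Thus {\bf H1}--{\bf H3} hold at $(0,\theta^n)$, with the same Hessian as for $c^\nu$.

Since $sg'(s)$ is bounded, $c$ differs from the potential of stage $j$ by at most $C2^{-j}\e_j/t_j$ in the uniform norm. By Duhamel's formula, this changes the solution at time $t_j$ by $O(2^{-j})$. Replacing the Gaussian $h_{0,\nu_j}$ by $h_{0,\nu}$ changes it by $o(1)$. This proves the theorem for $N=2$.

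For $N\ge3$, add $\sum_{i\ge3}(-\e^2\partial_{x_i}^2+g(x_i))$ to the operator and take product data. The eigenvalue remains simple, because the only eigenvalue below it at $\theta^n$ lies at distance $b(e_2-e_1)\le2<4\pi^2$. The solution is a tensor product, and the conclusion follows from that for its first factor. \hfill$\Box$

\begin{remark}
Two classical examples, with $N=1$ and $A=1$, show the limits of the rest of Theorem \ref{main}.

For $c(x)=x^2/(1+x^2)$, the lowest eigenvalue of $H_\e$ is $\e-\frac34\e^2+o(\e^2)$ \cite{S1}. Formula \eqref{ansatz} then has the wrong sign at $t=4\pi/(3\e)$. So $\Ao^*_\e$ cannot be replaced by $\Ao^*$ in \eqref{long}, even in case (a) with $k=2$.

For the double well $c(x)=(1-x^2)^2/(1+x^2)^2$, the two lowest eigenvalues differ by $e^{-(d+o(1))/\e}$, with $d=\int_{-1}^1\sqrt c\,dx$ \cite{S2,HS}. The ground state packet at $x=1$ is found at $x=-1$ after a time $e^{(d+o(1))/\e}$. So in cases (b) and (c) only the value of $\gamma$ can be improved, and {\bf H5} cannot be dropped in case (d). We have not determined the best $\gamma$.
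\end{remark}

\end{document}
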